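\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\claimend}{\hfill{\tiny Claim.}$\dashv$}

\title[Mad families of subgroups and subspaces]{Mad families of subgroups and subspaces in Solovay's model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

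\begin{abstract}
We determine which countable abelian groups have an infinite maximal almost disjoint (``mad'') family of subgroups in Solovay's model, and under $\AD^+$. T\"ornquist's theorem that Solovay's model has no infinite mad family on $\omega$ is the case of the group $\bigoplus_p\Z/p$. The main step concerns vector spaces of dimension $\aleph_0$ over a countable field $F$. If $|F|=2$, there is no infinite mad family of subspaces in Solovay's model or under $\AD^+$. If $|F|>2$, then ZF proves that there is a closed one. This answers questions of Smythe.
\end{abstract}

\maketitle

\section{Introduction}

{\bf (A)} A family of infinite subsets of $\omega$ is \emph{almost disjoint} if distinct members have finite intersection, and \emph{mad} if it is maximal with this property. Mathias \cite{mathias} proved that an infinite mad family cannot be analytic, and T\"ornquist \cite{tornquist} proved that none exists in Solovay's model \cite{solovay}.

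T\"ornquist's theorem has since been strengthened in several ways. Horowitz and Shelah \cite{HSinacc} obtained a model without infinite mad families from ZFC alone. Neeman and Norwood \cite{NN} proved the theorem from $\AD^+$, and Horowitz and Todorcevic \cite{HT} showed that it survives the addition of a generic selective ultrafilter. Bakke Haga, Schrittesser and T\"ornquist \cite{BST} replaced the ideal of finite sets by $F_\sigma$ ideals and their iterated Fubini products. Schrittesser and T\"ornquist \cite{ST} derived the theorem from the Ramsey property and a uniformization principle, and He, Luo and Zhang \cite{HLZ} removed the uniformization.

All of these results concern Boolean algebras. Here we extend the theorem to lattices of subgroups. Let $G$ be a countable abelian group. A family of infinite subgroups of $G$ is \emph{almost disjoint} if distinct members have finite intersection, and \emph{mad} if, in addition, every infinite subgroup of $G$ has infinite intersection with some member. Our main result says exactly when T\"ornquist's conclusion holds for $G$.

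\begin{theorem}\label{t.groups}
In Solovay's model, and also under $\AD^+$, the following are equivalent for every countable abelian group $G$.
\begin{enumerate}
\item $G$ has no infinite mad family of subgroups.
\item $G$ has no infinite Borel mad family of subgroups.
\item $G$ contains no copy of $\Z^2$, has only finitely many Pr\"ufer subgroups, and has only finitely many elements of order $p$ for each odd prime $p$.
\end{enumerate}
\end{theorem}

The group $\bigoplus_{p\text{ prime}}\Z/p$ satisfies (3), and its lattice of subgroups is the power set of the set of primes. For this one group, Theorem \ref{t.groups} is the theorem of T\"ornquist, and of Neeman and Norwood.

The proof, given in \S 4, rests on a theorem about vector spaces. Let $E$ be a vector space of dimension $\aleph_0$ over a countable, possibly finite, field $F$. Following Smythe \cite{smythe}, call two infinite-dimensional subspaces almost disjoint if their intersection is finite-dimensional, and define mad families of subspaces accordingly.

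\begin{theorem}\label{t.spaces}\

{\rm (1)} If $|F|=2$, then in Solovay's model, and under $\AD^+$, there is no infinite mad family of subspaces of $E$.

{\rm (2)} {\rm (ZF)} If $|F|>2$, then there is a mad family of subspaces of $E$ which has size continuum and is closed in the space of infinite-dimensional subspaces.
\end{theorem}

Smythe asked whether an infinite mad family of subspaces can be analytic, and whether one can belong to $L(\mathbb R)$ in the presence of large cardinals; see \cite{smythe} and the introduction of \cite{yung}. He ruled out both possibilities for the families that he calls \emph{full}. Horowitz and Shelah \cite{HSvec} ruled out analytic families over $\F_2$. Yung \cite{yung} ruled out full families over $\F_2$ in the Solovay model obtained from a Mahlo cardinal, and he records the analytic case as open for all other fields. Theorem \ref{t.spaces} answers both questions for every countable field. Part (1), which needs neither fullness nor a Mahlo cardinal, is proved in \S 2. Part (2) is proved in \S 3.

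\medskip

{\bf (B)} We identify $E$ with the space of finitely supported functions $v:\omega\to F$, and write $(e_n)$ for its standard basis. Subsets of a countable set $S$ are regarded as points of $2^S$. For $v\neq 0$, $\min v$ and $\max v$ are the least and greatest elements of $\supp v$, and $v<w$ means $\max v<\min w$. A nonzero vector $v$ is \emph{normalized} if $v(\max v)=1$. A \emph{block sequence} is a finite or infinite $<$-increasing sequence of normalized vectors. Every infinite-dimensional subspace contains an infinite block sequence. We write $\spn{t}$ for the span of $t$, and $[T]$ for the set of infinite branches of a tree $T$.

\medskip

{\bf (C)} Several ideas below come from earlier work. Lemma \ref{l.separate} is a form of the bisequentiality of analytic almost disjoint families (see \cite{todorcevic}), and its proof is a variation on arguments in \cite{tornquist} and \cite{HT}. Idempotent ultrafilters were brought to this problem in \cite{HSvec}. The oscillation of a vector is the known obstruction to the pigeonhole principle when $|F|>2$; see \cite{LNPS}. The plan of \S 3, in which objects code their own initial segments and Ramsey's theorem separates a coherent from an incoherent case, is modelled on the Borel maximal eventually different family of \cite{HSmed}. What we add there is a way to make such codes survive linear combinations.

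Our improvement is in the class of structures covered, and not in the axioms used. In particular, we do not decide whether AD alone excludes infinite mad families on $\omega$. This and related problems are listed in \S 5.

\section{No infinite mad families over $\F_2$ in Solovay's model}

This section proves Theorem \ref{t.spaces}(1), in the following form. Part (1) below is the known result of \cite{tornquist} and \cite{NN}; we include it because it is needed in \S 4 and takes only a few more lines.

\begin{theorem}\label{t.F2}
The following hold in Solovay's model, and under $\AD^+$.
\begin{enumerate}
\item Every mad family on $\omega$ is finite.
\item If $F=\F_2$, then every mad family of subspaces of $E$ has exactly one member.
\end{enumerate}
\end{theorem}

We use two standard properties of Solovay's model (see \cite{solovay} and \cite[\S 3]{tornquist}), and Woodin's basis theorem for $\AD^+$ (see \cite{larson}).

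\medskip

{\bf Fact 1.} In Solovay's model, $\omega_1$ is inaccessible in $L[r]$ for every real $r$. Moreover, every real has the form $\sigma_H$, where $\sigma\in L[r]$ is a $\Coll(\omega,\lambda)$-name for some $\lambda<\omega_1$, and $H$ is generic over $L[r]$.

\medskip

{\bf Fact 2.} In Solovay's model, every set of reals has the form $\{x: L[r][x]\models\varphi(x)\}$ for some real $r$ and some formula $\varphi$ with parameters in $L[r]$.

\medskip

{\bf Fact 3.} Assume $\AD^+$, and let $\psi(\A)$ be a formula whose quantifiers range over reals and integers. If some $\A\subseteq 2^\omega$ satisfies $\psi$, then so does some Suslin set, that is, the projection $p[T]$ of a tree $T$ on $2\times\kappa$ for an ordinal $\kappa$.

\begin{definition}
An inner model $N$ is a \emph{base} for $\A\subseteq\mathcal P(\omega)$ in either of the following situations.
\begin{enumerate}
\item[(S)] The universe is Solovay's model, $\A=\{x:L[r][x]\models\varphi(x)\}$ as in Fact 2, and $N=L[r]$.
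\item[(D)] AD holds, $\A=p[T]$ for a tree $T$ on $2\times\kappa$, and $N=\mathrm{HOD}_T$.
\end{enumerate}
\end{definition}

In both situations $N\models\mathrm{ZFC}$, the set $\A\cap N$ belongs to $N$, and $\mathcal P(\omega)\cap N$ is countable. For (D), the last point holds because well-orderable sets of reals are countable under AD.

\begin{lemma}\label{l.separate}
Let $N$ be a base for an almost disjoint family $\A$. Suppose that $\U\in N$ is, in $N$, a non-principal ultrafilter on $\omega$, and that $\U\cap\A=\emptyset$. Then every $a\in\A$ is disjoint from some member of $\U$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of $a\in\A$ which meet every member of $\U$. If $Y\in N$ is a subset of $\omega$ which includes a member of $\mathcal B$, then $\omega\setminus Y\notin\U$, so $Y\in\U$. In particular $\mathcal B\cap N=\emptyset$. Assuming $\mathcal B\neq\emptyset$, we find two distinct members of $\A$ with infinite intersection.

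Suppose first that (S) holds. Write some member of $\mathcal B$ as $\sigma_H$, as in Fact 1. Membership in $\mathcal B$ is absolute to generic extensions of $N$, so some $p\in H$ forces that $\sigma\in\mathcal B$ and $\sigma\notin N$. Enumerate the dense open subsets of $\Coll(\omega,\lambda)$ in $N$ as $(D_k)_{k\in\omega}$. For $q\leq p$ put
$$
Y(q)=\{n:(\exists q'\leq q)\ q'\Vdash\check n\in\sigma\}\in N.
$$
There is a generic $H'\ni q$, and then $\sigma_{H'}\in\mathcal B$ and $\sigma_{H'}\subseteq Y(q)$. Hence $Y(q)\in\U$.

Since $p\Vdash\sigma\notin N$, there are $p_0,q_0\leq p$ which decide some statement $\check n\in\sigma$ in opposite ways. Given $p_k$ and $q_k$, choose $n_k>k$ in $Y(p_k)\cap Y(q_k)$. Then choose $p_{k+1}\leq p_k$ and $q_{k+1}\leq q_k$ in $D_k$, both forcing $\check n_k\in\sigma$. The sequences $(p_k)$ and $(q_k)$ generate generic filters, and these evaluate $\sigma$ to two distinct members of $\A$ containing every $n_k$.

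Now suppose that (D) holds. For $t\in T$, let $Y(t)$ be the union of all $a\in\mathcal B$ for which some branch $(a,f)$ of $T$ passes through $t$. Let $T'$ be the set of $t$ for which there is such an $a$. The sets $\mathcal B$ and $Y(t)$ are ordinal definable from $T$, so $Y(t)\in\U$ for all $t\in T'$. Also $\mathcal B$ is not a singleton, since its element would otherwise belong to $N$. So there are $s_0,t_0\in T'$ whose first coordinates are incompatible.

Given $s_k,t_k\in T'$, choose $n_k\in Y(s_k)\cap Y(t_k)$ greater than both of their lengths. Extend $s_k$ and $t_k$ to $s_{k+1},t_{k+1}\in T'$ whose first coordinates take the value $1$ at $n_k$. The two resulting branches of $T$ project to distinct members of $\A$ containing every $n_k$.
\end{proof}

For the rest of this section $F=\F_2$, and we identify the set $E$ with $\omega$ by a recursive bijection. The ultrafilters on $E$ form a compact right topological semigroup, where $Y\in\U+\mathcal V$ if and only if $\{v:Y-v\in\mathcal V\}\in\U$.

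\begin{lemma}[ZFC]\label{l.idem}
There is an ultrafilter $\U=\U+\U$ on $E$ which contains no coset of any subspace of infinite codimension. In particular $\U$ is non-principal.
\end{lemma}

\begin{proof}
Let $C$ be the closed set of ultrafilters which contain no such coset. No $k$ such cosets cover $E$: enlarge each of the $k$ subspaces to one of codimension $k$, and observe that in the finite quotient by their intersection the cosets fill a fraction at most $k2^{-k}<1$. So $C\neq\emptyset$. If a coset belongs to $\U+\mathcal V$, then one of its translates belongs to $\mathcal V$. So $C$ is a subsemigroup, and it contains an idempotent by \cite[Theorem 2.5]{hindman}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.F2}]
Let $\A$ be a counterexample to (1) or (2). By Facts 2 and 3 we may assume that $\A$ has a base $N$.

(1) As $\A$ is infinite, no finite union of its members is cofinite. So in $N$ there is a non-principal ultrafilter $\U$ disjoint from $\A\cap N$. Since $\U$ is countable, some infinite $z$ is almost contained in each of its members. By Lemma \ref{l.separate}, $z\cap a$ is finite for all $a\in\A$, a contradiction.

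(2) Finite-dimensional subspaces are finite, so $\A$ is almost disjoint as a family of sets. As $\A$ has at least two members, each of them has infinite codimension. Apply Lemma \ref{l.idem} in $N$ to get $\U$. Then $\U\cap\A=\emptyset$.

For $Y\in\U$ let $Y^\star=\{v\in Y:Y-v\in\U\}$. Since $\U$ is idempotent, $Y^\star\in\U$, and $Y^\star-v\in\U$ for all $v\in Y^\star$ \cite[Lemma 4.14]{hindman}. Outside $N$, enumerate $\U$ as $(Y_k)_{k\in\omega}$. We choose linearly independent vectors $x_n$ so that
$$
\spn{x_k,\ldots,x_n}\setminus\{0\}\subseteq Y_k^\star\qquad\text{for all }k\leq n.
$$
At step $n$, the finitely many sets $Y_k^\star-v$ with $k\leq n$ and $v\in\spn{x_k,\ldots,x_{n-1}}$ all belong to $\U$. Take $x_n$ in their intersection and outside $\spn{x_0,\ldots,x_{n-1}}$.

Let $X=\spn{x_n:n\in\omega}$, and let $a\in\A$. By Lemma \ref{l.separate} there is $k$ with $a\cap Y_k=\emptyset$. Then $a\cap\spn{x_n:n\geq k}=\{0\}$, so $\dim(a\cap X)\leq k$. Thus $\A$ is not maximal.
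\end{proof}

\section{A closed mad family over every other field}

In this section we work in ZF and assume that $|F|>2$. We prove the following more precise version of Theorem \ref{t.spaces}(2).

\begin{theorem}\label{t.closed}
There is a tree $\T$ of finite block sequences, in which every node has infinitely many immediate successors, such that the subspaces $\spn{W}$, $W\in[\T]$, are distinct and form a mad family. This family is closed in the space of infinite-dimensional subspaces of $E$.
\end{theorem}

The tree will have two properties. First, every nonzero vector in the span of a branch determines the initial segment of the branch needed to express it. This gives almost disjointness. Second, every node can be extended inside the span of any block sequence which is spread out over different branches. This gives maximality.

For $v\neq0$, the \emph{oscillation} $\osc(v)$ is the number of pairs $i<j$ of consecutive elements of $\supp v$ with $v(i)\neq v(j)$. It is invariant under nonzero scalars. If $v<w$, then
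\begin{equation}\tag{$*$}\label{eq.osc}
\osc(v+w)=\osc(v)+\osc(w)+\varepsilon,
\end{equation}
where $\varepsilon=0$ if $v(\max v)=w(\min w)$, and $\varepsilon=1$ otherwise. By rescaling $w$ we can obtain either value of $\varepsilon$. This is our only use of the assumption $|F|>2$.

Let $h(v)$ be the largest $k$ such that $2^k$ divides $\osc(v)+1$. Fix an injection $s\mapsto\#s$ from the countable set of finite block sequences into the positive integers, such that $\#s>\max v$ for every term $v$ of $s$.

Let $v^{>k}$ be the vector which agrees with $v$ above $k$ and is zero elsewhere. A \emph{tail} of $v$ is a nonzero vector of the form $\lambda v^{>k}$, where $\lambda\in F$ and $k\geq-1$. A tail $w$ of $v$ is \emph{proper} if $\min w>\min v$. A tail of a tail of $v$ is a tail of $v$, and of any two tails of $v$, one is a tail of the other. We write $\last(t)$ for the last term of a nonempty finite block sequence $t$.

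\begin{definition}\label{d.tree}
A nonempty finite block sequence $t$ \emph{covers} a nonzero vector $v$ if $\last(t)$ is a tail of $v$, and $v$ is a tail of some vector in $\spn t$.

The tree $\T$ contains the empty sequence. A block sequence $s^\frown w$ belongs to $\T$ if and only if $s\in\T$ and
\begin{enumerate}
\item[(a)] $h(w)=\#s$;
\item[(b)] there is no $t\in\T$ such that $t$ covers $w$ and $\last(t)$ is a proper tail of $w$.
\end{enumerate}
\end{definition}

This is a definition by recursion on the pair $(\max w,|\supp w|)$, ordered lexicographically. Indeed, passing from $s^\frown w$ to a nonempty $s$ lowers the first coordinate, while passing to a sequence $t$ as in (b) keeps the first coordinate and lowers the second.

\begin{lemma}\label{l.unique}
Each nonzero vector is covered by at most one $t\in\T$.
\end{lemma}

\begin{proof}
Suppose that $t,t'\in\T$ cover $v$. Both $\last(t)$ and $\last(t')$ are tails of $v$, so we may assume that $\last(t')$ is a tail of $\last(t)$. Then $t'$ covers $\last(t)$. By (b) for $t$, the tail is not proper. As both vectors are normalized, $\last(t')=\last(t)$. Now (a) and the injectivity of $\#$ give $t=t'$.
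\end{proof}

If $t\in\T$ and $0\neq v\in\spn t$, then the shortest initial segment of $t$ whose span contains $v$ covers $v$. By Lemma \ref{l.unique}, this initial segment depends only on $v$. We denote it by $t_v$. If $v$ lies in the span of no node, then $t_v$ is undefined.

Call an infinite block sequence \emph{scattered} if there is no $t\in\T$ such that $\spn t$ contains two of its terms. The next lemma is the main step.

\begin{lemma}\label{l.extend}
If $X=(x_n)_{n\in\omega}$ is scattered and $s\in\T$, then $s^\frown w\in\T$ for some $w\in\spn X$.
\end{lemma}

\begin{proof}
Let $K=\#s$. Discarding finitely many terms of $X$, assume that $\min x_0\geq K+3$. Then every nonzero vector of $\spn X$ lies above the terms of $s$. Put
$$
m=2^{K+2},\qquad \ell=\max x_m,\qquad N=2^\ell,
$$
and let $y_i=x_0+x_i$ for $1\leq i\leq m$. Thus $\supp y_i\subseteq[K+3,\ell]$.

Let $c=\sum_{n=1}^N\osc(x_{m+n})$. By (\ref{eq.osc}), for each $j<N$ we can choose nonzero scalars $\lambda_2,\ldots,\lambda_N$ so that
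$$
z_j=x_{m+1}+\lambda_2x_{m+2}+\cdots+\lambda_Nx_{m+N}
$$
has oscillation $c+j$. Call a pair $(i,j)$ \emph{good} if
$$
h(y_i+z_j)=K\quad\text{and}\quad h\bigl((y_i+z_j)^{>k}\bigr)<k\ \text{ for all }k\in\supp y_i.
$$

\medskip

{\bf Claim 1.} There are $j$ and $i\neq i'$ such that $(i,j)$ and $(i',j)$ are both good.

\medskip

{\it Proof of Claim 1}: Fix $i$. All the $z_j$ begin with $x_{m+1}$. So by (\ref{eq.osc}), as $j$ varies, $\osc(y_i+z_j)$ runs through $N$ consecutive integers. The same is true of $\osc((y_i+z_j)^{>k})$ for each $k\in\supp y_i$. Since $N=2^\ell$, exactly $N2^{-K-1}$ values of $j$ satisfy $h(y_i+z_j)=K$, and for each $k\in\supp y_i$ exactly $N2^{-k}$ values satisfy $h((y_i+z_j)^{>k})\geq k$. The number of $j$ such that $(i,j)$ is good is therefore greater than
$$
N2^{-K-1}-\sum_{k\geq K+3}N2^{-k}=N2^{-K-2}=N/m.
$$
Hence there are more than $N$ good pairs, and two of them have the same $j$. \claimend

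\medskip

Fix such $i,i',j$, and put $z=z_j$, $v=y_i+z$ and $v'=y_{i'}+z$. The normalizations of $v$ and $v'$ satisfy (a), so it is enough to show that one of them satisfies (b). Suppose not. Then there are $t,t'\in\T$ covering $v,v'$ respectively, such that $\last(t)$ is a proper tail of $v$ and $\last(t')$ is a proper tail of $v'$.

\medskip

{\bf Claim 2.} $t=t'$.

\medskip

{\it Proof of Claim 2}: Let $k$ be the largest element of $\supp v$ below $\min\last(t)$, so that $\last(t)$ is a multiple of $v^{>k}$. Write $t=r^\frown\last(t)$. Since $v$ is a tail of a vector in $\spn t$, the coordinate $k$ is in the support of a term of $t$, and this must be a term of $r$. By (a) for $t$,
$$
h(v^{>k})=\#r>k.
$$
As $(i,j)$ is good, $k\notin\supp y_i$. So $k\in\supp z$, and $\last(t)$ is a tail of $z$. Since $z$ is a tail of $v$, it follows that $t$ covers $z$. In the same way $t'$ covers $z$, and Lemma \ref{l.unique} applies. \claimend

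\medskip

{\bf Claim 3.} $x_i,x_{i'}\in\spn t$.

\medskip

{\it Proof of Claim 3}: By Claim 2 there are $u,u'\in\spn t$ which agree with $v,v'$ respectively at all coordinates $\geq\min x_0$. The support of a term of $t$ is either contained in $\supp u$ or disjoint from it, and likewise for $u'$.

Let $b$ be a term of $t$ whose support meets $\supp x_i$. As $\supp x_i\subseteq\supp u\setminus\supp u'$, we have $\supp b\subseteq\supp u\setminus\supp u'$. The coordinate $\min x_0$ lies in $\supp u'$, so it lies in the support of a different term of $t$. That term precedes $b$, because $\max b>\min x_0$. Hence $\min b>\min x_0$, and
$$
\supp b\subseteq\supp v\setminus\supp v'=\supp x_i.
$$
It follows that the restriction of $u$ to $\supp x_i$, which is $x_i$, is a linear combination of terms of $t$. The argument for $x_{i'}$ is symmetric. \claimend

\medskip

Claim 3 contradicts the assumption that $X$ is scattered.
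\end{proof}

\begin{proof}[Proof of Theorem \ref{t.closed}]
We have $h(e_n)=0$, so by (a) no $e_n$ is a term of a node of $\T$. Therefore no $e_n$ lies in the span of a node, and $(e_n)_{n\geq k}$ is scattered for every $k$. By Lemma \ref{l.extend}, every node has infinitely many immediate successors. Let $\A=\{\spn W:W\in[\T]\}$.

Let $W\neq W'$ be branches, with longest common initial segment $s$. If $0\neq v\in\spn W\cap\spn{W'}$, then $t_v$ is an initial segment of both, so $v\in\spn s$. Thus $\spn W$ and $\spn{W'}$ are almost disjoint, and in particular distinct.

For maximality, let $V$ be an infinite-dimensional subspace, and choose an infinite block sequence $X=(x_n)$ in $V$. By Ramsey's theorem we may assume that either $X$ is scattered, or every two terms of $X$ lie in the span of a common node. In the first case, repeated use of Lemma \ref{l.extend} gives a branch $W$ with $\spn W\subseteq V$. In the second case the nodes $t_{x_n}$ are defined and pairwise comparable. The span of their union $W$ contains every $x_n$, so $W$ is an infinite branch and $\spn X\subseteq\spn W\cap V$. Either way, $V$ has infinite-dimensional intersection with a member of $\A$.

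Finally, an infinite-dimensional subspace $V$ belongs to $\A$ if and only if, for all nonzero $v,v'\in V$, the nodes $t_v$ and $t_{v'}$ are defined and comparable, and $\spn{t_v}\subseteq V$. Indeed, these conditions make $V$ the span of the branch $\bigcup_{0\neq v\in V}t_v$. They define a closed subset of $2^E$.
\end{proof}

Smythe also asked whether ZFC proves that every mad family of subspaces is full (see \cite{yung}). He proved in \cite{smythe} that an infinite analytic mad family is never full, so Theorem \ref{t.closed} gives a negative answer.

\begin{corollary}
Over every countable field with more than two elements, there is an infinite mad family of block subspaces which is not full.
\end{corollary}

\section{Mad families of subgroups}

We now deduce Theorem \ref{t.groups}. Let $G[p]=\{g\in G:pg=0\}$, and let $\Soc(G)=\bigoplus_pG[p]$, where $p$ ranges over the primes. Every subgroup of $\Soc(G)$ is the direct sum of its intersections with the groups $G[p]$. The proper subgroups of a Pr\"ufer group $\Z(p^\infty)$ are finite. We also need the following standard fact.

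\begin{lemma}\label{l.three}
Every infinite subgroup $H$ of $G$ contains an element of infinite order, or contains a Pr\"ufer group, or has infinite intersection with $\Soc(G)$.
\end{lemma}

\begin{proof}
Suppose that $H$ is a torsion group and $H\cap\Soc(G)$ is finite. Then only finitely many primary components of $H$ are nonzero, so one of them, say the $p$-component $P$, is infinite. Since $P[p]$ is finite, $P$ has only finitely many elements of each order. So the cyclic subgroups of $P$ form an infinite, finitely branching tree under inclusion. The union of an infinite branch is a Pr\"ufer group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.groups}]
Clearly (1) implies (2).

\medskip

(2) implies (3). Let $\mathcal C$ be maximal among almost disjoint families of infinite cyclic subgroups of $G$. As $G$ is countable, $\mathcal C$ is countable and can be built by recursion. Let $\mathcal P$ be the set of Pr\"ufer subgroups of $G$. It is Borel, since its members are the infinite subgroups which, for some prime $p$, are $p$-groups with exactly $p-1$ elements of order $p$.

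Define a mad family $\mathcal S$ of subgroups of $\Soc(G)$ as follows. If $G[p]$ is infinite for some odd $p$, fix one such $p$. Take the family given by Theorem \ref{t.closed} in the $\F_p$-vector space $G[p]$, and add to it the group $\bigoplus_{q\neq p}G[q]$ if that group is infinite. If there is no such $p$, let $\mathcal S$ be $\{\Soc(G)\}$ or $\emptyset$, according as $\Soc(G)$ is infinite or finite.

The family $\mathcal C\cup\mathcal P\cup\mathcal S$ is Borel and almost disjoint, and it is mad by Lemma \ref{l.three}. If $G$ contains $\Z^2$ then $\mathcal C$ is infinite, because $\Z^2$ has infinitely many pairwise almost disjoint infinite cyclic subgroups, and each member of $\mathcal C$ meets at most one of them nontrivially. If either of the other clauses of (3) fails, then $\mathcal P$ or $\mathcal S$ is infinite. So the failure of (3) implies the failure of (2).

\medskip

(3) implies (1). Let $\A$ be a mad family of subgroups of $G$. As $G$ contains no $\Z^2$, any two elements of infinite order have a common nonzero multiple. So at most one member of $\A$ contains an element of infinite order. Each of the finitely many Pr\"ufer subgroups is contained in at most one member. By Lemma \ref{l.three}, all but finitely many members of $\A$ have infinite intersection with $G[2]$ or with $R=\bigoplus_{p>2}G[p]$.

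If $G[2]$ is infinite, then those sets $a\cap G[2]$, $a\in\A$, which are infinite form a mad family of subspaces of $G[2]$. By Theorem \ref{t.F2}(2), at most one member of $\A$ has infinite intersection with $G[2]$.

Suppose that $R$ is infinite, and let $S$ be the set of elements of $G$ of odd prime order. If $a\cap R$ is infinite, then so is $a\cap S$. Those sets $a\cap S$, $a\in\A$, which are infinite form an almost disjoint family on $S$, and we claim that it is mad. Let $z\subseteq S$ be infinite. Since $G[p]$ is finite for odd $p$, there are $g_0,g_1,\ldots\in z$ of pairwise distinct orders. Some $a\in\A$ has infinite intersection with $\bigoplus_n\Z g_n$. Every subgroup of this direct sum is generated by the $g_n$ that it contains, so $a\cap z$ is infinite, as claimed. By Theorem \ref{t.F2}(1), only finitely many members of $\A$ have infinite intersection with $R$. Hence $\A$ is finite.
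\end{proof}

If $\A$ is analytic, then so are the two families derived from it in the last part of the proof. We may then quote \cite{mathias} and \cite{HSvec} in place of Theorem \ref{t.F2}, and obtain:

\begin{corollary}[ZFC]
A countable abelian group has an infinite analytic mad family of subgroups if and only if it has an infinite Borel one, if and only if it fails condition {\rm (3)} of Theorem \ref{t.groups}.
\end{corollary}

\section{Open problems}

Lemma \ref{l.separate} depends on a forcing or tree representation of the family, and AD is not known to provide one. The first half of the following problem is from \cite{tornquist}.

\begin{problem}
Does AD imply that there are no infinite mad families on $\omega$? Does it imply the same for subspaces over $\F_2$?
\end{problem}

The theorems of \cite{HLZ} and \cite{HSinacc} suggest two ways in which the hypothesis of Theorem \ref{t.groups} might be weakened. In both, only the case of $\F_2$ is missing.

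\begin{problem}
Suppose that every set of infinite block sequences over $\F_2$ has the Ramsey property. Must every mad family of subspaces over $\F_2$ be finite?
\end{problem}

\begin{problem}
Is the conclusion of Theorem \ref{t.groups} consistent with ZF+DC relative to ZFC alone?
\end{problem}

Finally, the definition of a mad family of subgroups does not use commutativity.

\begin{problem}
Is there a countable group which has an infinite mad family of subgroups in Solovay's model, but no Borel one?
\end{problem}

\end{document}
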